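\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{array,xcolor,colortbl}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cA}{\cellcolor{red!45}}
\newcommand{\cB}{\cellcolor{blue!30}}
\newcommand{\cC}{\cellcolor{green!35}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sym}{\mathcal{S}}
\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}{Conjecture}

\begin{document}

\title{Small sets of permutations with covering radius $n-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{Hamming distance} between two permutations of an $n$-set is the number of points at which they differ. Let $f(n,2)$ be the least size of a set of permutations with covering radius at most $n-2$. This means that every permutation agrees with some member of the set in two or more places. K\'ezdy and Snevily conjectured that $f(n,2)=n$ for even $n$ and $f(n,2)>n$ for odd $n$, which would imply Ryser's conjecture on Latin squares. For general odd $n$, the best upper bound has been $n+O(\log n)$.

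We prove that $f(n,2)\le n+3$ for every $n\ge2$. Hence the excess $f(n,2)-n$ is bounded above, and its largest value is exactly $3$. We also construct, for every odd $n\ge3$, a partial Latin square of order $n$ that has only two empty cells but no transversal.

Both results come from one array of order $2m+1$, which interleaves addition modulo $m$ with addition modulo $m+1$. A summation argument shows that a diagonal carrying the right symbols cannot mix the two moduli.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, let $I_n=\{0,1,\dots,n-1\}$ and let $\sym_n$ be the set of permutations of $I_n$. Two permutations $\rho$ and $\sigma$ \emph{agree} at $x$ if $\rho(x)=\sigma(x)$. Their \emph{Hamming distance} is the number of points at which they do not agree. The \emph{covering radius} of a nonempty set $P\subseteq\sym_n$ is the least $r$ such that every permutation is within distance $r$ of a member of $P$. Following Cameron and Wanless \cite{CW05}, we write $f(n,s)$ for the least size of a set with covering radius at most $n-s$. Thus $f(n,2)$ is the least size of a set $P$ such that every permutation agrees at least twice with some member of $P$. Background on covering problems in $\sym_n$ can be found in \cite{Qui06}.

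A \emph{cell} is an element of $I_n\times I_n$, and its coordinates are its \emph{row} and its \emph{column}. A \emph{diagonal} is a set of $n$ cells, one from each row and one from each column. We identify $\rho\in\sym_n$ with the diagonal $\{(x,\rho(x)):x\in I_n\}$, so that agreements between permutations become shared cells. A \emph{partial Latin square} of order $n$ is an $n\times n$ array whose cells are empty or hold one of $n$ symbols, with no symbol repeated in a row or column. It is a \emph{Latin square} if no cell is empty. A \emph{transversal} is a diagonal that carries all $n$ symbols.

Our main tool is a summation argument that goes back to Euler. It is now known as the $\Delta$ lemma, following its use by Evans \cite{Eva06} and by Wanless and Webb \cite{WW06}. We need a version over the integers. Fix a function $\lambda:I_n\to\Z$ and an $n\times n$ array $K$ of integers, and put
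\[
\Delta(x,y)=\lambda(x)+\lambda(y)-K(x,y).
\]
Call a diagonal \emph{balanced} if the symbols that $K$ places on it, counted with multiplicity, are $\lambda(0),\dots,\lambda(n-1)$.

\begin{lemma}[$\Delta$ lemma]\label{l:delta}
Every balanced diagonal $D$ satisfies
\[
\sum_{(x,y)\in D}\Delta(x,y)=\sum_{x\in I_n}\lambda(x).
\]
\end{lemma}

\begin{proof}
Each of the three terms $\lambda(x)$, $\lambda(y)$ and $K(x,y)$, when summed over $D$, gives the right hand side.
\end{proof}

For example, let $n$ be even, let $\lambda(x)=x$ and let $K(x,y)$ be the least nonnegative residue of $x+y$ modulo $n$. Every $\Delta$ value is a multiple of $n$, whereas $n(n-1)/2$ is not. Hence the Latin square $K$ has no transversal. In any Latin square the cells holding a given symbol form a permutation, and a diagonal that meets each of these $n$ permutations at most once is a transversal. It follows that
\begin{equation}\label{e:even}
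f(n,2)\le n\quad\text{for even $n$}.
\end{equation}
Ryser's conjecture asserts that every Latin square of odd order has a transversal, so this argument is not expected to have a counterpart for odd $n$. K\'ezdy and Snevily proposed the following strengthening of Ryser's conjecture (see \cite{CW05,Wan11}).

\begin{conj}\label{cj:KS}
We have $f(n,2)=n$ for even $n$, and $f(n,2)>n$ for odd $n$.
\end{conj}

Hendrey and Wanless \cite{HW20} showed that the odd case of Conjecture~\ref{cj:KS} implies the even case, and that $f(n,2)>3n/4$ for all $n$. The conjecture does not say how far $f(n,2)$ can exceed $n$ when $n$ is odd. Cameron and Wanless \cite{CW05} proved that $f(n,2)\le 4n/3+O(1)$. Wanless and Zhang \cite{WZ13} improved this to
\[
f(n,2)\le n+O(\log n),
\]
and obtained $f(n,2)\le n+2$ when $n>3$ is a multiple of $3$. To our knowledge these are the best previous upper bounds, and they leave open whether $f(n,2)-n$ is bounded above. We settle that question.

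\begin{thm}\label{t:main}
For every $n\ge2$ we have $f(n,2)\le n+3$.
\end{thm}

Two elements of $\sym_3$ that agree twice are equal, so $f(3,2)=6$. Therefore $3$ is the smallest constant for which Theorem~\ref{t:main} holds for all $n$. The same construction shows that Ryser's conjecture becomes false, in every odd order from $3$ onwards, once two cells may be left empty.

\begin{thm}\label{t:partial}
For every odd $n\ge3$ there is a partial Latin square of order $n$ that has exactly two empty cells and has no transversal.
\end{thm}

As in \cite{CW05,WZ13}, our plan is to start from a square whose transversals are restricted and to spend a few extra permutations on those that remain. The new ingredient is the square, which is built from two cyclic groups of consecutive orders and so needs no assumption on the divisors of $n$. We first construct it with symbols merged in pairs and separate them later, which is a simple instance of Hilton's amalgamation method \cite{Hil80}.

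In \S\ref{s:array} we define the array and show that its balanced diagonals fall into two classes. In \S\ref{s:cover} we partition its cells and deduce Theorems~\ref{t:main} and~\ref{t:partial}. Some remaining questions are collected in \S\ref{s:conc}.

\section{An array with two moduli}\label{s:array}

Throughout this section and the next, $n=2m+1$ where $m\ge1$. We take
\[
\lambda(x)=\lceil x/2\rceil
\]
and call this the \emph{level} of $x$. The only index of level $0$ is $0$. For $1\le a\le m$ the indices of level $a$ are $2a-1$ and $2a$, which have opposite parities. In particular,
\begin{equation}\label{e:total}
\sum_{x\in I_n}\lambda(x)=m(m+1).
\end{equation}
Define $K(x,y)=\lambda(x)+\lambda(y)-\Delta(x,y)$, where
\begin{equation}\label{e:K}
\Delta(x,y)=
\begin{cases}
0&\text{if $\lambda(x)+\lambda(y)\le m$},\\
m&\text{if $\lambda(x)+\lambda(y)>m$ and $x+y$ is odd},\\
m+1&\text{if $\lambda(x)+\lambda(y)>m$ and $x+y$ is even}.
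\end{cases}
\end{equation}
We call the cells in these three cases \emph{plain}, \emph{short} and \emph{long}, respectively. On plain and short cells $K$ adds levels modulo $m$, and on plain and long cells it adds them modulo $m+1$. Here is $K$ for $n=7$, with its $\Delta$ values alongside. The shading will be explained in \S\ref{s:cover}.
\begin{equation}\label{e:ord7}
\left[
\begin{array}{ccccccc}
0&\cC1&\cC1&2&2&3&3\\
\cC1&2&2&3&3&0&\cA1\\
\cC1&2&2&3&3&\cA1&0\\
2&3&3&0&\cA1&\cB1&2\\
2&3&3&\cA1&0&2&\cB1\\
3&0&\cA1&\cB1&2&2&3\\
3&\cA1&0&2&\cB1&3&2
\end{array}
\right]
\qquad
\left[
\begin{array}{ccccccc}
0&0&0&0&0&0&0\\
0&0&0&0&0&4&3\\
0&0&0&0&0&3&4\\
0&0&0&4&3&4&3\\
0&0&0&3&4&3&4\\
0&4&3&4&3&4&3\\
0&3&4&3&4&3&4
\end{array}
\right]
\end{equation}

\begin{lemma}\label{l:freq}
Each row and each column of $K$ contains the symbol $0$ once and each of the symbols $1,\dots,m$ twice.
\end{lemma}

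\begin{proof}
Since $K$ is symmetric, it is enough to consider a row $x$. Let $a=\lambda(x)$. The plain cells of the row lie in the columns of levels $0,\dots,m-a$. They supply the symbol $a$ once and each of $a+1,\dots,m$ twice. This finishes the case $a=0$.

Now suppose that $a\ge1$, and let $m-a<b\le m$. Then $b\ge1$, so there are two columns of level $b$, and they have opposite parities. Hence one meets row $x$ in a long cell, with symbol $a+b-m-1$, and the other meets it in a short cell, with symbol $a+b-m$. As $b$ varies, the long cells supply $0,\dots,a-1$ and the short cells supply $1,\dots,a$. Together with the plain cells, this gives the stated frequencies.
\end{proof}

A diagonal of $K$ is balanced precisely when it carries $0$ once and each of $1,\dots,m$ twice. The next lemma is the heart of the paper.

\begin{lemma}\label{l:dich}
If a balanced diagonal $D$ of $K$ contains a short cell, then $D$ contains no long cell and $(0,0)\in D$.
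\end{lemma}

\begin{proof}
Suppose that $D$ has $u\ge1$ short cells and $v$ long cells. By Lemma~\ref{l:delta} and \eqref{e:total},
\[
um+v(m+1)=m(m+1).
\]
As $m$ and $m+1$ are coprime, $m+1$ divides $u$. Hence $u\ge m+1$, which forces $v=0$.

Since $D$ is balanced, it includes a cell $(x,y)$ with symbol $0$. We have just seen that this cell is not long. Nor is it short, because a short cell has symbol $\lambda(x)+\lambda(y)-m>0$. So it is plain, and $\lambda(x)+\lambda(y)=0$. Therefore $x=y=0$.
\end{proof}

Thus a balanced diagonal avoids either all the short cells or all the long cells. For orders divisible by $3$, an all-or-nothing phenomenon of a similar kind occurs in the squares studied by Luria \cite{Lur26}, which come from shifting one block of a product of cyclic groups.

\section{Covering the symmetric group}\label{s:cover}

We now partition the cells of $K$, beginning with those whose symbol is not $1$. By Lemma~\ref{l:freq}, the cells with symbol $0$ form a permutation. For $2\le c\le m$, the cells with symbol $c$ are the edges of a $2$-regular bipartite graph between rows and columns. This graph is a disjoint union of even cycles, so taking alternate edges splits these cells into two permutations. Let $\Q$ be the set of all the permutations obtained in this way. Its members partition the cells whose symbol is not $1$, and
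\[
|\Q|=1+2(m-1)=n-2.
\]

The cells with symbol $1$ form three sets $A$, $B$ and $C$, consisting of the short, long and plain cells among them. In \eqref{e:ord7} these are shaded red, blue and green, respectively. We can describe each set explicitly.

A cell $(x,y)$ lies in $A$ when $\lambda(x)+\lambda(y)=m+1$ and $x+y$ is odd. Both levels are then between $1$ and $m$, and $x$ determines $y$. Indeed,
\[
A=\{(x,n-x):1\le x\le 2m\}.
\]
A cell $(x,y)$ lies in $B$ when $\lambda(x)+\lambda(y)=m+2$ and $x+y$ is even. Both levels are then between $2$ and $m$, and we get
\[
B=\{(x,\beta(x)):3\le x\le 2m\},
\qquad\text{where}\quad
\beta(x)=
\begin{cases}
n+1-x&\text{if $x$ is odd},\\
n+3-x&\text{if $x$ is even}.
\end{cases}
\]
The map $\beta$ reverses each of the lists $3,5,\dots,2m-1$ and $4,6,\dots,2m$, so it is a permutation of $\{3,\dots,2m\}$. When $m=1$ the set $B$ is empty. Finally, a cell $(x,y)$ lies in $C$ when $\lambda(x)+\lambda(y)=1$, so
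\[
C=\{(0,1),\,(0,2),\,(1,0),\,(2,0)\}.
\]

\begin{lemma}\label{l:twice}
Every diagonal contains two cells of $A$, or two cells of $B\cup C$, or two cells of a single member of $\Q$.
\end{lemma}

\begin{proof}
The sets $A$ and $B\cup C$ and the $n-2$ members of $\Q$ partition the cells into $n$ classes. Suppose that a diagonal $D$ has at most one cell in each class. Since $|D|=n$, it has exactly one cell in each. Hence $D$ carries the symbol $0$ once and each of $1,\dots,m$ twice, so it is balanced.

The cell that $D$ has in $A$ is short. By Lemma~\ref{l:dich}, $D$ has no long cell, so it misses $B$. By the same lemma $(0,0)\in D$. Every cell of $C$ shares a row or a column with $(0,0)$, so $D$ misses $C$ as well. This is a contradiction, because $D$ has a cell in $B\cup C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
In view of \eqref{e:even}, we may assume that $n=2m+1$ with $m\ge1$. Let $\alpha$ be the permutation $A\cup\{(0,0)\}$. For $i,j\in\{1,2\}$, let $\beta_{ij}$ be the permutation defined by
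\[
\beta_{ij}(0)=j,\qquad \beta_{ij}(i)=0,\qquad \beta_{ij}(3-i)=3-j,\qquad
\beta_{ij}(x)=\beta(x)\quad\text{for $3\le x\le 2m$}.
\]
Thus $\beta_{ij}$ contains all of $B$, together with the cells $(0,j)$ and $(i,0)$ of $C$. Put
\[
P=\Q\cup\{\alpha,\beta_{11},\beta_{12},\beta_{21},\beta_{22}\},
\]
so that $|P|\le(n-2)+5=n+3$.

Let $\rho\in\sym_n$, and consider the three alternatives in Lemma~\ref{l:twice}. If $\rho$ contains two cells of a member of $\Q$, then it agrees twice with that member. If $\rho$ contains two cells of $A$, then it agrees twice with $\alpha$.

Otherwise $\rho$ contains two cells of $B\cup C$. As a diagonal, $\rho$ contains at most one of $(0,1),(0,2)$ and at most one of $(1,0),(2,0)$. So we can choose $i,j\in\{1,2\}$ such that
\[
\rho\cap(B\cup C)\subseteq B\cup\{(0,j),(i,0)\}\subseteq\beta_{ij},
\]
and then $\rho$ agrees twice with $\beta_{ij}$. In every case $\rho$ is within distance $n-2$ of a member of $P$.
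\end{proof}

To illustrate, the array in \eqref{e:ord7} gives the following ten permutations, each written as the word $\rho(0)\rho(1)\cdots\rho(6)$. The first row lists a choice of $\Q$, and the second lists $\alpha,\beta_{11},\beta_{21},\beta_{12},\beta_{22}$.
\[
\begin{array}{ccccc}
0563412&3120546&4216053&5341260&6432105\\
0654321&1025634&1205634&2015634&2105634
\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{t:partial}]
Use one symbol for each member of $\Q$, one for $A$ and one for $B\cup\{(0,1),(1,0)\}$. None of these $n$ disjoint sets has two cells in the same row or column, so we obtain a partial Latin square of order $n$. Its only empty cells are $(0,2)$ and $(2,0)$. A transversal would avoid the empty cells. It would therefore have exactly one cell in $A$, in $B\cup C$ and in each member of $\Q$, contrary to Lemma~\ref{l:twice}.
\end{proof}

\section{Concluding remarks}\label{s:conc}

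Theorem~\ref{t:main} determines the largest value of $f(n,2)-n$, but it does not determine $f(n,2)$ for general odd $n$. We have proved no new lower bound, and we have neither proved nor refuted Conjecture~\ref{cj:KS}. If that conjecture is true, then $f(n,2)\in\{n+1,n+2,n+3\}$ for every odd $n\ge3$.

Our method comes close to the threshold in Conjecture~\ref{cj:KS}, since Lemma~\ref{l:twice} uses only $n$ classes and all but one of them lie inside a single permutation. The three extra permutations are needed only because $C$ has two cells in row $0$ and two in column $0$. No permutation contains more than one of the four pairs $\{(0,j),(i,0)\}$, so the class $B\cup C$ costs four permutations. We do not know whether another construction can avoid this cost. In particular, it is open whether $f(n,2)\le n+2$ for all $n>3$, as is the case for even $n$ and, by \cite{WZ13}, for multiples of $3$.

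It is also natural to ask whether Theorem~\ref{t:partial} holds for large odd $n$ with a single empty cell. A partial Latin square with one empty cell can always be completed. So this asks for Latin squares of odd order in which one cell belongs to every transversal. For all even $n\ge10$ there are Latin squares that have transversals and have such a cell \cite{EW12,GW24}, but we know of no infinite family of odd orders with this property.

\end{document}
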